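\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\No}{\mathbf{No}}
\newcommand{\Mo}{\mathbf{Mo}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
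\newcommand{\des}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{Surreal numbers and formal hyperseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagayoko and van der Hoeven attached to each surreal number a hyperserial description that determines it. We determine which descriptions occur. We define a class $\HH$ of formal hyperseries by explicit rules on labeled trees, and prove that evaluation at $\omega$ is an order isomorphism from $\HH$ onto $\No$. It follows that, among hyperexponentially closed confluent hyperserial fields in one variable, those that embed into $\No$ are the well-nested ones, and that $\No$ is the only one that is well-nested and saturated. We also exhibit periodic nested numbers for which the original definition of nested ranks breaks down. We correct this definition and give a new proof that every surreal number is well-nested.
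\end{abstract}

\section{Introduction}

\subsection{From numbers to expressions and back}

Infinitely large quantities can be produced in two ways. One may fill cuts over and over again, which leads to Conway's field $\No$ of surreal numbers~\cite{Con}. One may also write down expressions in a large variable $x$, which leads to the transseries of Dahn and G\"oring~\cite{DG} and \'Ecalle~\cite{Ec}. With Gonshor's exponential~\cite{Gon}, such expressions can be evaluated at $x=\omega$. Van der Hoeven conjectured that both procedures have the same outcome: for a suitable class $\HH$ of expressions, called hyperseries, evaluation at $\omega$ should be a bijection $\HH\to\No$ \cite[p.~16]{vdH}.

Two kinds of expressions have to be added to the transseries. The first are the hyperexponentials $E_\gamma$ and their inverses $L_\gamma$, which iterate $\exp$ and $\log$ transfinitely. They were studied in~\cite{Sch,DHK,BHK} and defined on $\No$ in~\cite{BHno}. The second are infinitely deep expressions such as
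\begin{equation}\label{eq-classical}
\sqrt{x}+\e^{\sqrt{\log x}+\e^{\sqrt{\log\log x}+\cdots}} .
\end{equation}
This expression has a proper class of surreal values, which are told apart by a parameter called the nested rank~\cite{BHsub}.

Bagayoko and van der Hoeven combined the two ingredients in~\cite{BH}. They expand a number into a labeled tree and attach a nested rank to every infinite path. Their main theorem states that each number has a unique such \emph{hyperserial description} and is determined by it. Hyperseries thus appear as the image of an injective map on $\No$, but the theorem does not identify this image. Two problems are left open in \cite[Section~1.1]{BH}: to construct $\HH$ formally, and to specify the properties that hyperseries should have. The purpose of this paper is to solve both.

The difficulty lies in the infinite paths. A well-founded tree can be evaluated from the leaves, checking at each node that the result is in normal form. Along an infinite path, every condition to be checked refers to a value whose existence is in question.

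The closest earlier results, besides~\cite{BH}, are the following. For the logarithm alone, Berarducci and Mantova proved that $\No$ satisfies Schmeling's nesting axiom \textbf{T4} \cite{BM,Sch}, and Ehrlich and Kaplan proved that every transserial Hahn field embeds into $\No$~\cite{EK}. Bagayoko~\cite{Bag} constructs hyperserial embeddings of fields that are given as subfields of $\No$. We borrow the idea of approaching nested numbers through cuts from \cite{BHsub,BH}, and the idea of expanding a cut like a series from~\cite{vdH}.

\subsection{Outline of the results}

We work in \emph{closed fields}, that is, confluent hyperserial fields with bijective hyperlogarithms and one variable $x$ (Definition~\ref{def-closed}). The field $\No$ is closed, with $x=\omega$. In Section~\ref{sec-exp}, we expand the elements of a closed field into trees, using a variant of the expansions of~\cite{BH}. A \emph{spine} is an infinite path of monomials whose expansions have the form
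\begin{equation}\label{eq-spine}
\fm_i=\e^{\psi_i}\bigl(E_{\alpha_i}(\varphi_i+\eps_i\fm_{i+1})\bigr)^{\iota_i},
\qquad \eps_i,\iota_i\in\{-1,1\},\quad \fm_{i+1}\prec\supp\varphi_i .
\end{equation}
Its \emph{code} is the sequence $(\psi_i,\iota_i,\alpha_i,\varphi_i,\eps_i)_{i\in\mathbb N}$. Monomials that start spines with the same code are \emph{twins}. An element is \emph{well-nested} if each infinite path in its tree is eventually a spine, and a field is well-nested if all its elements are.

The theory of~\cite{BH} needs a repair before it can be extended. For $\alpha=\omega^\omega$, we will see that $\No$ contains spines with the constant code
\begin{equation}\label{eq-periodic}
\fm_i=\frac{1}{E_\alpha(\omega-\fm_{i+1})}\qquad(i\in\mathbb N).
\end{equation}
The $\fm_i$ are then pairwise distinct twins. So the nested rank of this path depends on the depth at which it is read, contrary to \cite[Corollary~6.23 and Section~7.3]{BH}. The same example refutes \cite[Lemma~5.25]{BH}, which enters the proofs of all three theorems in the introduction of that paper. We therefore use none of these theorems. In Sections~\ref{sec-wn} and~\ref{sec-ranks}, we prove the following. Its first sentence is \cite[Theorem~1.1]{BH}, and its aperiodic case is also stated there.

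\begin{theorem}\label{th-ranks}
Every surreal number is well-nested. Consider a spine \eqref{eq-spine} in $\No$. For all large $i$, the twins of $\fm_i$ form a surreal substructure, and the parameter $z_i\in\No$ of $\fm_i$ in this substructure satisfies
\[
z_{i+1}=\begin{cases} z_i+1&\text{if the code is eventually periodic,}\\
\eps_i\iota_i z_i&\text{otherwise.}\end{cases}
\]
\end{theorem}

This provides every number $a$ with a canonical description $\des a$. Apart from the corrected ranks, it differs from the description in~\cite{BH} by a finite rewriting at each node.

In Section~\ref{sec-formal}, we define the class $\HH$ of \emph{formal hyperseries}. These are trees labeled by real numbers, ordinals and sign sequences, subject to four syntactic conditions and three families of inequalities. The inequalities are decided by a comparison procedure on trees. No subexpression is ever evaluated, and the only operations on sign sequences are comparison, negation and the shift $z\mapsto z-1$. Our main result is that these conditions suffice.

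\begin{theorem}\label{th-main}
The map $a\mapsto\des a$ is an order isomorphism from $\No$ onto $\HH$.
\end{theorem}

The central step is carried out in Section~\ref{sec-real}. It only uses that $\No$ is well-nested and \emph{saturated}, meaning that there is an element between any two sets $L<R$. This leads to an axiomatic characterization. A \emph{ranking} of a closed field is a coherent order-preserving assignment of nested ranks, and it is \emph{full} if all ranks occur (Definitions~\ref{def-ranking} and~\ref{def-full}).

\begin{theorem}\label{th-univ}
Let $\T$ be a closed field.
\begin{enumerate}[a)]
\item $\T$ embeds into $\No$ if and only if it is well-nested. The embeddings then correspond bijectively to the rankings of $\T$.
\item $\T$ is isomorphic to $\No$ if and only if it is well-nested and saturated. The isomorphisms then correspond to the full rankings.
\end{enumerate}
\end{theorem}

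In Section~\ref{sec-final}, we prove both theorems and show that neither condition in~(b) can be dropped. We also show that the numbers fixed by all automorphisms of the hyperserial field $\No$ are those without infinite paths. Derivations and compositions on $\HH$ are not considered in this paper.

\section{Hyperserial fields and surreal numbers}

\subsection{Well-based series}

We work in NBG with global choice. For a field of well-based series $\T=\R[[\M]]$, we use the notations $\supp$, $\prec$, $\asymp$, $\T_\succ$ (purely large series), $\T^{>,\succ}$ (positive infinite series) and $\fd_a$ (dominant monomial) from \cite[Section~2]{BH}. A monomial is \emph{large} if it is $\succ1$ and \emph{small} if it is $\prec 1$; this is its \emph{size}.

A \emph{cut} is a class $\{y:L<y<R\}$, where $L$ and $R$ are sets. In a saturated order, a decreasing sequence of non-empty cuts has non-empty intersection. A non-empty convex class $B\subseteq\T^>$ is \emph{thick} if $\R^>B=B$.

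\subsection{Closed fields}

A \emph{strength} is an ordinal $\alpha=\omega^\mu$. A strength $\alpha>1$ has \emph{successor type} if $\alpha=\alpha^-\omega$ for a strength $\alpha^-$, and \emph{limit type} otherwise. We put $Z_\alpha=\mathbb Z$ in the first case and $Z_\alpha=\{0\}$ in the second.

A hyperserial field in the sense of~\cite{BHK} is a field $\T=\R[[\M]]$ with a composition law $\LL\times\T^{>,\succ}\to\T$, where $\LL$ is the field of logarithmic hyperseries~\cite{DHK}. In particular, it carries strictly increasing functions $L_\gamma a=\ell_\gamma\circ a$. An \emph{embedding} is a strongly linear ordered field embedding that preserves monomials and the composition law.

For a strength $\alpha$, let $\M_\alpha$ be the class of $\fa\in\T^{>,\succ}$ such that $L_\gamma\fa$ is a monomial for all $\gamma<\alpha$. The elements of $\M_\omega$ are called \emph{atoms}. The field is \emph{confluent} if for all $a\in\T^{>,\succ}$ and all $\alpha$, there are $\fa\in\M_\alpha$ and $\gamma<\alpha$ with $L_\gamma a\asymp L_\gamma\fa$. This $\fa$ is unique and is written $\fd_\alpha a$. The fibers of $\fd_\alpha$ are called \emph{$\alpha$-fibers}.

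\begin{definition}\label{def-closed}
A \emph{closed field} is a confluent hyperserial field in which each $L_\gamma$ is a bijection of $\T^{>,\succ}$, with inverse $E_\gamma$, and which has an element $x$ such that every $a\in\T^{>,\succ}$ satisfies $\fd_\alpha a=x$ for all sufficiently large $\alpha$.
\end{definition}

From now on, $\T$ is a closed field. We need the following facts from~\cite{BHK}; see also \cite[Section~3]{BH}.

\begin{description}
\item[H1] $L_1$ extends to an increasing group isomorphism $\log:\T^>\to\T$. It maps $\M$ onto $\T_\succ$ and is given by the usual series near $1$. We have $L_{\gamma'}a\prec L_\gamma a$ for $\gamma<\gamma'$, and $L_{\alpha\omega}L_\alpha a=L_{\alpha\omega}a-1$.
\item[H2] Each $\fd_\alpha$ is non-decreasing, and $L_\alpha$ permutes $\M_{\alpha\omega}$. We have $\fd_{\alpha\omega}L_\alpha=L_\alpha\fd_{\alpha\omega}$, and $\fd_{\alpha'}L_\alpha=\fd_{\alpha'}$ for $\alpha'>\alpha\omega$.
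\item[H3] Let $\alpha>1$ and $\fa\in\M_\alpha$. Then $\supp L_\alpha\fa\succ 1/L_\gamma\fa$ for all $\gamma<\alpha$, and $L_\alpha$ maps the $\alpha$-fiber of $\fa$ onto
\[
I(\fa)=\{v: v-L_\alpha\fa\prec 1/L_\gamma\fa\text{ for some }\gamma<\alpha\}.
\]
This holds in any confluent field in which the $L_\gamma$ with $\gamma<\alpha$ are bijective.
\item[H4] For a monomial $\fl=\prod\ell_\gamma^{\fl_\gamma}$ of $\LL$, we have $\log(\fl\circ a)=\sum\fl_\gamma L_{\gamma+1}a$. If $\alpha>1$ and $\fa=\fd_\alpha a$, then for all sufficiently large $\gamma<\alpha$,
\begin{align*}
L_\alpha a&=L_\alpha\fa+\textstyle\sum_{k\geq1}(f_k\circ\fa)(L_\gamma a-L_\gamma\fa)^k,\\
L_\gamma a&=L_\gamma\fa+\textstyle\sum_{k\geq1}(h_k\circ\fa)(L_\alpha a-L_\alpha\fa)^k,
\end{align*}
where $f_k,h_k\in\LL_{<\alpha}$ depend only on $\alpha$ and $\gamma$.
\end{description}

If $\alpha$ has limit type, then \textbf{H2} shows that the $L_\gamma a$ with $\gamma<\alpha$ form a coinitial subset of the $\alpha$-fiber of $a$. In that case,
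\begin{equation}\label{eq-limit}
\fd_\alpha b<\fd_\alpha a\iff b\prec L_\gamma a\text{ for all }\gamma<\alpha .
\end{equation}

The elements of $L_\alpha\M_\alpha$ are called \emph{$\alpha$-truncated}. By \textbf{H1} and \textbf{H3}, the $\alpha$-truncated series $\sharp_\alpha u=L_\alpha\fd_\alpha E_\alpha u$ is a truncation of $u$.

\begin{lemma}\label{lem-trunc}
Let $\alpha>1$ and $u\in\T^{>,\succ}$. If $u$ is $\alpha$-truncated, then so is each non-zero proper truncation $\varphi$ of $u$, and $u-\varphi\succ1/L_\gamma E_\alpha\varphi$ for all $\gamma<\alpha$. If $u$ is not $\alpha$-truncated, then this inequality fails for $\varphi=\sharp_\alpha u$ and some $\gamma<\alpha$.
\end{lemma}

\begin{proof}
Let $u$ be $\alpha$-truncated. If $\sharp_\alpha\varphi\neq\varphi$, then $u-\sharp_\alpha\varphi\asymp\varphi-\sharp_\alpha\varphi$, so $\sharp_\alpha u=\sharp_\alpha\varphi\neq u$ by \textbf{H3}, which is absurd. The remaining assertions restate \textbf{H3}.
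\end{proof}

\subsection{Surreal numbers}

Numbers are sign sequences, and $a\sqsubseteq b$ means that $a$ is an initial segment of $b$. Each non-empty convex class has a $\sqsubseteq$-minimum, its \emph{simplest} element. A \emph{surreal substructure} is a class $N$ with an isomorphism $\Xi_N:(\No,\leq,\sqsubseteq)\to(N,\leq,\sqsubseteq)$. Equivalently, for all subsets $L<R$ of $N$, there is a simplest element $\{L\mid R\}_N$ of $N$ between them \cite[Proposition~4.7]{BHsub}.

By \cite[Theorem~1.1]{BHno}, the field $\No=\R[[\Mo]]$ is a confluent hyperserial field with bijective hyperlogarithms. It is also shown there that $\fd_\alpha a\sqsubseteq a$ and that $\bigcap_\alpha\Mo_\alpha=\{\omega\}$. So $\No$ is closed, with $x=\omega$. For $\alpha>1$ and $\fa\in\Mo_\alpha$, the definition of the hyperlogarithm is
\begin{equation}\label{eq-def}
L_\alpha\fa=\Bigl\{\R,\ L_\alpha\fa'+\frac1{L_\gamma\fa'}\ \Big|\ L_\alpha\fa''-\frac1{L_\gamma\fa},\ L_\gamma\fa\Bigr\}.
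\end{equation}
Here $\gamma<\alpha$, and $\fa',\fa''$ range over the elements of $\Mo_\alpha$ with $\fa',\fa''\sqsubset\fa$ and $\fa'<\fa<\fa''$. We use no other cut equation for $L_\alpha$ or $E_\alpha$.

\begin{lemma}\label{lem-crit}
With these notations, let $v\sqsubseteq L_\alpha\fa$ be $\alpha$-truncated. Assume that
\[
L_\alpha\fa'<v,\qquad v+1/L_\gamma\fa<L_\alpha\fa'',\qquad v<L_\gamma\fa
\]
for all $\fa'$, $\fa''$ and $\gamma$. Then $v=L_\alpha\fa$.
\end{lemma}

\begin{proof}
Since $v\notin I(\fa')$, we have $v>L_\alpha\fa'+1/L_\gamma\fa'$. So $v$ lies in the cut \eqref{eq-def}, whence $L_\alpha\fa\sqsubseteq v$.
\end{proof}

We also use the following rules, taken from \cite{Gon}, \cite{BHsub} and \cite[Section~4]{BM}. Here $\fm,\fn$ are monomials and $\psi,y$ are purely large.

\begin{description}
\item[P1] If $\delta\sqsubseteq\delta'$ and $\delta,\delta'\prec\supp\varphi$, then $\varphi\pm\delta\sqsubseteq\varphi\pm\delta'$.
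\item[P2] The simplest element of a thick class is a monomial. If $\fm\sqsubseteq\fn$ and $\log\fm,\log\fn\prec\supp\psi$, then $\e^\psi\fm^{\pm1}\sqsubseteq\e^\psi\fn^{\pm1}$.
\item[P3] If $\fm\succ1$, $y>0$, $\fm\sqsubseteq\fd_y$ and $\log\fm\prec y$, then $\e^\fm\sqsubseteq\e^{\fd_y}\sqsubseteq\e^y$.
\end{description}

\section{Reduced expansions}\label{sec-exp}

In~\cite{BH}, the atom $\e^\omega$ is expanded as $E_\omega(L_\omega\omega+1)$. We prefer to write it as $L_{-1}\omega$. With negative indices, hyperlogarithms act on expansions by a closed formula.

\subsection{Atoms and monomials}

A \emph{signed ordinal} is a finite sum $\beta=\sum n_\alpha\alpha$ of strengths with integer coefficients. It is positive if its coefficient at the largest strength that occurs is. Let $L_\beta$ be the composite of the iterates $L_\alpha^{n_\alpha}$, where larger strengths are applied first. Let $\beta_{\geq\alpha}$ be the part of $\beta$ with strengths $\geq\alpha$.

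For $\alpha>1$, a \emph{root of strength $\alpha$} is an element $E_\alpha u\in\M_\alpha$ with $u\notin\M_{\alpha\omega}+Z_\alpha$. We regard $x$ as the root of strength $\infty$. A \emph{shift} of a root $g$ of strength $\kappa$ is an atom $L_\beta g$, where all strengths in $\beta$ are $<\kappa$. It is \emph{reduced} if each strength $\alpha'$ in $\beta$ satisfies $\alpha'\omega<\kappa$. Any shift can be made reduced by the rule
\begin{equation}\label{eq-carry}
L_{n\alpha^-+\beta}E_\alpha u=L_\beta E_\alpha(u-n).
\end{equation}

For $\alpha\leq\kappa$, it follows from \textbf{H2} that $\fd_\alpha L_\beta g$ is obtained by deleting from $\beta$ the strengths $\alpha'$ with $\alpha'\omega<\alpha$. Applying this just above the largest strength at which $\beta$ and $\beta'$ differ, we get
\begin{equation}\label{eq-order}
L_\beta g\succ L_{\beta'}g\iff\beta<\beta'.
\end{equation}
Let $\Lambda_\alpha=L_\alpha\fd_\alpha$, and let $\Lambda_1=\log$ on all monomials. These maps are non-decreasing. For a reduced shift, we have
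\begin{equation}\label{eq-Lambda}
\Lambda_\alpha L_\beta g=
\begin{cases}
u&\text{if $\alpha=\kappa$ and $g=E_\alpha u$},\\
L_{\beta_{\geq\alpha}+\alpha}\,g-n&\text{if }\alpha<\kappa,
\end{cases}
\end{equation}
where $n$ is the coefficient of $\alpha^-$ in $\beta$ if $\alpha$ has successor type, and $n=0$ otherwise.

\begin{lemma}\label{lem-atoms}
Every atom is a reduced shift $L_\beta g$ of a root, in a unique way. It lies in $\M_\alpha$ if and only if $g$ has strength $\geq\alpha$ and each strength $\alpha'$ in $\beta$ satisfies $\alpha'\omega\geq\alpha$.
\end{lemma}

\begin{proof}
Let $\fa\neq x$ be an atom, and let $\alpha$ be largest with $\fa\in\M_\alpha$. If $\fa$ is not a root, then $L_\alpha\fa=\fb+n$ with $\fb\in\M_{\alpha\omega}$ and $n\neq0$. So $\fa=L_{-n\alpha^-}\fa_1$, where $\fa_1=E_\alpha\fb=\fd_{\alpha\omega}\fa$. We repeat this with $\fa_1$. If we never reached a root, we would get strengths $\alpha_1<\alpha_2<\cdots$ for which the $\fa_k=\fd_{\alpha_k}\fa$ are pairwise distinct. This contradicts confluence at the strength $\sup_k\alpha_k$.

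Suppose that $L_\beta g=L_{\beta'}g'$, with strengths $\kappa\leq\kappa'$. If $\kappa<\kappa'$, then \eqref{eq-Lambda} gives $L_\kappa g\in\M_{\kappa\omega}+Z_\kappa$, which is excluded. So $\kappa=\kappa'$. Then $g=g'$ by \eqref{eq-Lambda} and $\beta=\beta'$ by \eqref{eq-order}. The last assertion follows from the above computation of $\fd_\alpha L_\beta g$, since a root of strength $\kappa<\infty$ is not in $\M_{\kappa\omega}$.
\end{proof}

Let $\fm\neq1$ be a monomial. If $\log\fm$ has a last term of the form $\iota\fa$, where $\iota=\pm1$ and $\fa$ is an atom, then we put $\psi=\log\fm-\iota\fa$ and write $\e^\fa=L_\beta g$ as in the lemma. Otherwise, we put $\psi=0$, $\beta=0$, $\iota=\sign\log\fm$ and $g=E_1u$, with $u=|\log\fm|$. In both cases, we call
\begin{equation}\label{eq-exp}
\fm=\e^\psi(L_\beta g)^\iota,\qquad g=E_\alpha u\quad\text{or}\quad g=x\ \ (\alpha=\infty),
\end{equation}
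the \emph{reduced expansion} of $\fm$. The \emph{strength} $\kappa(\fm)$ is $\alpha$ if $\fm$ is an atom and $1$ otherwise. Note that $\fm$ is an atom if and only if $\alpha>1$, $\psi=0$ and $\iota=1$.

\subsection{Paths and spines}

The \emph{children} of $\fm$ are the monomials $\neq1$ of $\psi$ and $u$. By recursive expansion, each series unfolds into a tree. Its \emph{nodes} are the occurrences of monomials $\neq1$, and a monomial counts as a node of itself. A step from $\fm$ to a child $\fn$ is \emph{good} if $\beta=0$ and $\pm\fn$ is the last term of $u$. So a spine \eqref{eq-spine} is an infinite path of good steps. Its members are said to be \emph{spinal}, and its \emph{sides} are the monomials $\neq1$ of the $\psi_i$ and $\varphi_i$. Given a code, we write
\[
F_i(y)=\e^{\psi_i}\bigl(E_{\alpha_i}(\varphi_i+\eps_iy)\bigr)^{\iota_i},\qquad
F_{i,j}=F_i\circ\cdots\circ F_{j-1},\qquad \sigma_j=\prod_{i<j}\eps_i\iota_i .
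\]
Each $F_i$ is a strictly monotone bijection between two cuts. It is increasing if and only if $\eps_i\iota_i=1$.

\begin{remark}\label{rem-BH}
If $\beta$ has no negative coefficient, then \eqref{eq-exp} is the hyperserial expansion from~\cite{BH}. Otherwise, write $\beta=\beta_1-n\alpha'+\beta_0$, where $n>0$, where $\beta_0<\alpha'$ is an ordinal, and where $\beta_1$ only involves strengths $>\alpha'$. Then the hyperserial expansion of $L_\beta g$ is
\[
L_{\beta_0}E_{\alpha'\omega}\bigl(L_{\beta_1+\alpha'\omega}\,g+n\bigr).
\]
Finitely many such rewritings remove all negative coefficients at a node, and they do not affect nodes with $\beta=0$. So our trees determine those of~\cite{BH} formally, and the two notions of well-nestedness agree.
\end{remark}

\begin{lemma}\label{lem-ind}
Consider a tree in which every infinite path is eventually a spine. A property holds for all nodes, provided that
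\begin{enumerate}[a)]
\item it holds for a node whenever it holds for its children, and
\item it holds for some member of a spine whenever it holds for all its sides.
\end{enumerate}
\end{lemma}

\begin{proof}
From a node that lacks the property, (a) yields an infinite path of such nodes. If this path is a spine, then one of its sides lacks the property, by~(b). In either case, we reach another such node through a step that is not good. Iterating, we contradict the hypothesis on the tree.
\end{proof}

Let $\fp$ be a large monomial of strength $\kappa<\infty$. Its \emph{leader} $\fp^\flat$ is the dominant monomial of $\Lambda_\kappa\fp$. This is the first monomial of $\psi$ if $\psi\neq0$, and of $u$ otherwise. By \textbf{H2},
\begin{equation}\label{eq-leader}
\fd_{\kappa\omega}\fp=E_\kappa\fd_{\kappa\omega}\fp^\flat,\qquad \fd_\alpha\fp=\fd_\alpha\fp^\flat\quad(\alpha>\kappa\omega).
\end{equation}

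\begin{lemma}\label{lem-leader}
If $\fp$ and $\fp^\flat$ are consecutive members of a spine, then $\kappa(\fp^\flat)\leq\kappa(\fp)$. A well-nested series has no infinite path of successive leaders.
\end{lemma}

\begin{proof}
In the first situation, $\fp=E_\kappa\fp^\flat$, and $\fp^\flat$ has $\beta=0$. So $\kappa(\fp^\flat)>\kappa$ would give $\fp^\flat\in\M_{\kappa\omega}$, which is excluded in a reduced expansion. An infinite path of leaders would therefore end in a spine $\fp_i=E_\kappa\fp_{i+1}$ of constant strength $\kappa$. But then $\fp_i\in\M_{\kappa\omega}$.
\end{proof}

\begin{lemma}\label{lem-periodic}
If the code of a spine $(\fm_i)$ is periodic, then it is constant, of the form $(0,-1,\alpha,\varphi,-1)$, and $\fm_0\prec\fm_1$.
\end{lemma}

\begin{proof}
Let $p$ be a period. Put $u_i=\varphi_i+\eps_i\fm_{i+1}$, $g_i=E_{\alpha_i}u_i$ and $\|\fm\|=\max(\fm,\fm^{-1})$. By \textbf{H1} and \textbf{H3}, we have $\|\fm_i\|\geq g_i>\|\fm_{i+1}\|$. If $\psi_i\neq0$, then $\log\|\fm_{i+p}\|\asymp\psi_i\succ\log g_i$, which is impossible. So $\psi_i=0$ and $g_i=\|\fm_i\|$ for all $i$. In particular, $g_{i+p}\leq g_{i+1}$.

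If $\varphi_i=0$, then $u_i=g_{i+1}$ and $\alpha_{i+1}\leq\alpha_i$. By the proof of Lemma~\ref{lem-leader}, this does not hold for all $i$. If it holds for some $i$, then we may choose $i$ with $\varphi_{i+1}\neq0$. This gives $g_{i+p+1}\succ u_{i+p+1}\asymp u_{i+1}$, whence $g_{i+p}=E_{\alpha_i}g_{i+p+1}>g_{i+1}$, a contradiction. So all $\varphi_i$ are non-zero. If $\fm_{i+1}$ were large, then $g_{i+p}\succ\varphi_i\succ g_{i+1}$. So all $\fm_i$ are small, $\iota_i=-1$, $\alpha_i>1$, and $\fm_i\prec\fm_{i+1}$.

Lemma~\ref{lem-trunc} gives $g_{i+p}\leq g_{i+1}<E_{\alpha_i}\varphi_i$, so $\eps_i=-1$. Moreover, $\Lambda_{\alpha_i}g_{i+1}$ lies between $u_{i+p}$ and $u_i$. So it consists of $\varphi_i$ followed by a non-zero infinitesimal. By \eqref{eq-Lambda}, this forces $\alpha_{i+1}\leq\alpha_i$, so the $\alpha_i$ are all equal. Then $\varphi_i$ is a proper truncation of $u_{i+1}$, hence a truncation of $\varphi_{i+1}$. By periodicity, the $\varphi_i$ are all equal.
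\end{proof}

\section{Well-nestedness}\label{sec-wn}

If some number were not well-nested, it would lie in a gap of the class of well-nested numbers. We show that a gap can be expanded like a monomial, and that the expansion is an infinite code. We then produce a spine with this code from simplest elements, which gives a contradiction.

\subsection{Gaps}

A class $\mathfrak V$ of well-nested monomials is \emph{hereditary} if a monomial belongs to it exactly when all its children do. We fix such a class and put $\V=\R[[\mathfrak V]]$.

\begin{lemma}\label{lem-her}
$\V$ is a subfield that contains $x$ and is closed under $\exp$, $\log$ and all $\fd_\alpha$, $L_\gamma$, $E_\gamma$.
\end{lemma}

\begin{proof}
All shifts of a root have the same children. So by \eqref{eq-Lambda} and \eqref{eq-exp}, we have $\fm\in\V\Leftrightarrow\log\fm\in\V$ for $\fm\in\M$, and $\fa\in\V\Leftrightarrow L_\alpha\fa\in\V$ for $\fa\in\M_\alpha$. Hence $\mathfrak V$ is a group, and $\V$ is a field closed under $\exp$ and $\log$. Closure under $\fd_\alpha$ follows from \eqref{eq-leader} and Lemma~\ref{lem-leader}. For $\fa\in\V\cap\M_\alpha$, the first formula of \textbf{H4} gives $\LL_{<\alpha}\circ\fa\subseteq\V$. As $\V$ is closed under truncation, the other two formulas give closure under $L_\alpha$ and $E_\alpha$, by induction on $\alpha$.
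\end{proof}

A \emph{gap} is a maximal convex subclass of $\T\setminus\V$. The maps $\exp$, $\log$, $L_\gamma$, $E_\gamma$, inversion, and the non-constant affine maps over $\V$ send gaps in their domains onto gaps. A \emph{monomial gap} is a gap that contains a monomial. Such a gap is thick: if it met the archimedean class of some $w\in\V$, then it would be contained in that class, whose only monomial lies in $\V$.

Cutting a series before its first monomial outside $\V$, we see that every gap has the form $\varphi+\eps C$. Here $\varphi\in\V$, $\eps=\pm1$, and $C\prec\supp\varphi$ is a monomial gap. We call this its \emph{decomposition}.

\begin{lemma}\label{lem-strength}
Let $G$ be the gap of a large monomial $\fb$. There is a largest strength $\alpha$ with $\fd_\alpha\fb\notin\V$. For this $\alpha$, the gap $G$ is a union of $\alpha$-fibers, $G\cap\M_{\alpha\omega}=\varnothing$, and $L_\alpha G<G$. We call $\alpha$ the strength of $G$.
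\end{lemma}

\begin{proof}
We have $\fd_\alpha\fb=x$ for large $\alpha$. If $\alpha$ has limit type, then $\fd_\alpha\fb=\fd_{\alpha'}\fb$ for some $\alpha'<\alpha$. So the largest $\alpha$ exists.

For any $\alpha'$, an $\alpha'$-fiber that meets $\V$ is the fiber of some $\fa\in\V\cap\M_{\alpha'}$. The elements $E_\gamma(rL_\gamma\fa)$ of $\V$, with $\gamma<\alpha'$ and $r\in\R^>$, are cofinal and coinitial in it. So it contains every gap that it meets. For $\alpha'=\alpha$, this shows that $G$ only meets fibers disjoint from $\V$, and it contains those. For $\alpha'=\alpha\omega$, it shows that $G$ is contained in the fiber of $\fd_{\alpha\omega}\fb\in\V$. The last two assertions follow, using \textbf{H2}.
\end{proof}

Let $C$ be a monomial gap, and consider the decomposition $\log C=\psi^*+\iota^*C^*$. If $C^*$ contains an atom, put $\psi=\psi^*$, $\iota=\iota^*$, $G=\exp C^*$, and let $\alpha>1$ be the strength of $G$. Otherwise, put $\psi=0$, $\iota=\sign\log C$, $G=C^\iota$ and $\alpha=1$. In both cases, let $\varphi+\eps C'$ be the decomposition of $L_\alpha G$. Then
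\[
C=F(C'),\qquad F(y)=\e^\psi\bigl(E_\alpha(\varphi+\eps y)\bigr)^\iota .
\]
We call this the \emph{step} from $C$ to $C'$. By iterating, we obtain gaps $C_0=C,C_1,\ldots$ and the \emph{code of $C$}.

\begin{lemma}\label{lem-step}
With these notations, the following hold.
\begin{enumerate}[a)]
\item For each monomial $\fn\in C'$, the formula for $F(\fn)$ is a reduced expansion. If $B'\subseteq C'$ is thick, then $E_\alpha(\varphi+\eps B')$ is a union of $\alpha$-fibers, and $F(B')$ is thick.
\item If $\alpha=1$, then $\log C'<C'$. If $\alpha>1$, then $L_\alpha G<L_\gamma G$ for all $\gamma<\alpha$.
\item If $\alpha>1$, then $1/L_\gamma G<C'$ for all $\gamma<\alpha$, unless $\alpha$ has limit type, $\eps=-1$ and $C'=1/G$. In the latter case, we call the step \emph{critical}. The next step is then critical too, and it leads from $C'$ to $C'$ with $F(y)=1/E_\alpha(\varphi-y)$.
\item If $C$ contains a spinal monomial with sides in $\V$, then this monomial has the same code as $C$.
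\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in C'$. As $G$ is a union of $\alpha$-fibers, $\sharp_\alpha(\varphi+\eps y)$ lies in $\varphi+\eps C'$. So it equals $\varphi+\eps y'$ for a non-zero truncation $y'$ of $y$. Every series with this truncation has the form $\varphi+\eps y''$ with $y''\sim y$. This proves the assertion on $B'$, and shows that $u=\varphi+\eps\fn$ is $\alpha$-truncated. If $\alpha=1$, then $\fn\in C^*$ is not an atom, as required. Let $\alpha>1$. Then $\log E_\alpha u\in C^*\prec\supp\psi$. If $\varphi\neq0$, then $u$ has two monomials $\neq1$. If $\varphi=0$, then $u=\fn\notin\M_{\alpha\omega}$, because $G\cap\M_{\alpha\omega}=\varnothing$. So $E_\alpha u$ is a root.

(b) If $\alpha=1$, then $C'$ has strength $1$, and Lemma~\ref{lem-strength} applies. Let $\alpha>1$. If $\alpha$ has limit type, then $L_\gamma G=G>L_\alpha G$. If $\alpha$ has successor type and $L_\gamma G=L_\alpha G$, then $L_{n\alpha^-}G=L_\alpha G$ for all large $n$. This gives $L_{\alpha^-}G=G$, whence $L_\alpha G=G$, a contradiction.

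(c) Applying \textbf{H3} to an element of $G\cap\M_\alpha$, we see that each gap $1/L_\gamma G$ lies below $C'$ or equals $C'$. Assume equality for some $\gamma$, hence for all larger $\gamma<\alpha$. Then $C'$ is infinitesimal. If $\alpha$ had successor type, we would get $L_{\alpha^-}G=G$, so $L_\alpha G=L_\alpha G-1$, which is absurd. So $\alpha$ has limit type and $C'=1/G$. By (a) and Lemma~\ref{lem-trunc}, we have $G<E_\alpha\varphi$, so $\eps=-1$. The next step is read off from $\log C'=-\log G$.

(d) Let $\fp\notin\V$ be large and spinal with sides in $\V$. By Lemma~\ref{lem-leader}, the successive leaders of $\fp$ reach a side, and their strengths do not increase before they do so. By \eqref{eq-leader}, we get $\fd_{\alpha'}\fp\in\V$ for $\alpha'>\kappa(\fp)$. So the gap of $\fp$ has strength $\kappa(\fp)$. Now let $(\fm_i)$ be the given spine. We apply this to $\fm_1$ if $\alpha_0=1$, and to the root of $\fm_0$ if $\alpha_0>1$. It follows that the step of $C$ is given by the expansion of $\fm_0$. We conclude by induction.
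\end{proof}

\subsection{Simplest elements}

We now take $\T=\No$.

\begin{lemma}\label{lem-transfer}
Consider a step $C=F(C')$ that is not critical. Let $B'\subseteq C'$ be thick, with simplest element $\fn$. Then $F(\fn)$ is the simplest element of $F(B')$.
\end{lemma}

\begin{proof}
The simplest element of $F(B')$ is a monomial $F(y)$, and it suffices to show that $F(\fn)\sqsubseteq F(y)$. If $\alpha=1$, then $y$ is purely large, and $\log\fn\prec y$ by Lemma~\ref{lem-step}(b). So \textbf{P3} and \textbf{P2} apply.

Let $\alpha>1$. The simplest element $\fa$ of $Y=E_\alpha(\varphi+\eps B')$ lies in $\Mo_\alpha$, by Lemma~\ref{lem-step}(a), and $\fa'<Y<\fa''$. By \textbf{P1}, we have $v:=\varphi+\eps\fn\sqsubseteq L_\alpha\fa$. By Lemma~\ref{lem-step}(b,c), we have $v<L_\gamma\fa$ and $v+1/L_\gamma\fa\in L_\alpha Y$ for all $\gamma<\alpha$. Lemma~\ref{lem-crit} gives $v=L_\alpha\fa$. So $F(\fn)=\e^\psi\fa^\iota\sqsubseteq F(y)$ by \textbf{P2}.
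\end{proof}

\begin{lemma}\label{lem-critical}
Consider a critical step $C=F(C)$, with $F(y)=1/E_\alpha(\varphi-y)$. Let $B_0\subseteq C$ be such that all $B_n=F^{-n}(B_0)$ are thick. Then the simplest element of $B_0$ is spinal, with the same code as $C$.
\end{lemma}

\begin{proof}
Each $1/B_n$ is a union of $\alpha$-fibers, by Lemma~\ref{lem-step}(a). Put $B_0'=B_0$, let $\fm_n$ be the simplest element of $B_n'$, and put
\[
B'_{n+1}=\{y\in B_{n+1}:\fd_\alpha(1/y)<1/\fm_n\}.
\]
We show by induction that $B'_{n+1}\neq\varnothing$ and $\fm_n=F(\fm_{n+1})$.

The class $1/B_n'$ is an initial segment of $1/B_n$ and a union of $\alpha$-fibers. By \textbf{P2}, its simplest element is $\fa=1/\fm_n$, so $\fa\in\Mo_\alpha$. By \textbf{H3} and \eqref{eq-limit}, we have $\varphi-L_\alpha\fa\in B'_{n+1}$. Hence $\fm_{n+1}$ exists, and $v:=\varphi-\fm_{n+1}\sqsubseteq L_\alpha\fa$.

We check the conditions of Lemma~\ref{lem-crit}. We have $\fa'<1/B_n$, so $L_\alpha\fa'<v$. Next, either $\fa''>1/B_n$, so that $L_\alpha\fa''>\varphi-B_{n+1}$, or else $n>0$ and $\fa''\geq1/\fm_{n-1}$, so that $L_\alpha\fa''\geq\varphi-\fm_n$. By \eqref{eq-limit}, we have $1/L_\gamma\fa\prec\fm_{n+1}$ for all $\gamma<\alpha$. So in both cases,
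\[
L_\alpha\fa''>\varphi-\tfrac12\fm_{n+1}>v+1/L_\gamma\fa .
\]
Finally, $v<L_\gamma\fa$ by Lemma~\ref{lem-step}(b). Thus $v=L_\alpha\fa$.
\end{proof}

\begin{proposition}\label{prop-wn}
Every surreal number is well-nested.
\end{proposition}

\begin{proof}
The class $\mathfrak V$ of all well-nested monomials is hereditary. If $\V\neq\No$, then there is a monomial gap $C_0$, with successive gaps $C_1,C_2,\ldots$ If no step is critical, then their simplest elements form a spine, by Lemma~\ref{lem-transfer}. Otherwise, Lemma~\ref{lem-critical} applies to some $B_0=C_i$. In either case, a gap contains a spinal monomial whose sides are well-nested. This monomial is then well-nested, a contradiction.
\end{proof}

\section{Formal hyperseries}\label{sec-formal}

In this section, we define $\HH$. We also show that the elements of any well-nested closed field have descriptions in $\HH$, once ranks have been chosen.

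\subsection{Rankings}

\begin{definition}\label{def-ranking}
A \emph{ranking} of a well-nested closed field assigns a sign sequence $\xi(\fm)$ to each spinal monomial $\fm$, subject to the following conditions.
\begin{description}
\item[R1] For every spine, $\xi(\fm_0)=\eps_0\iota_0\,\xi(\fm_1)-c$, where $c=1$ if its code is constant and $c=0$ otherwise.
\item[R2] If $\fm\prec\fn$ are twins, then $\xi(\fm)<\xi(\fn)$.
\end{description}
\end{definition}

Let $\Sigma$ be the code of a spine, and assume that it is constant or not eventually periodic. A \emph{$\Sigma$-germ} is a spine $\fn=(\fn_i)_{i\geq k}$ with code $(\Sigma_i)_{i\geq k}$, where two spines are identified if they agree for large $i$. We order germs by comparing $\sigma_i\fn_i$ for large $i$.

\begin{lemma}\label{lem-rankings}
Every well-nested closed field has a ranking.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-periodic}, we may choose one $\Sigma$ as above in each class of codes with a common tail. If $\Sigma$ is not eventually periodic, then take an increasing injection $f$ of the $\Sigma$-germs into $\No$, and put $\xi(\fn_i)=\sigma_if(\fn)$. This is unambiguous, as $\fn_i$ determines $i$.

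If $\Sigma$ is constant, then $S:(\fn_i)\mapsto(\fn_{i+1})$ is an automorphism of the order of germs, and $S\fn>\fn$. We choose $f$ such that also $f(S\fn)=f(\fn)+1$, and put $\xi(\fn_i)=f(\fn)+i$. To obtain $f$, embed the order of the convex hulls of $S$-orbits into $\No_\succ$. Then embed one interval $[\fn,S\fn)$ of each hull into $[0,1)$, and add the two embeddings.

In both cases, we extend $\xi$ backwards along spines by \textbf{R1}. This preserves \textbf{R2}.
\end{proof}

If the order of germs is saturated, then so are the order of hulls and the open intervals $(\fn,S\fn)$. By back and forth, $f$ may then be chosen bijective.

\subsection{Expressions}

A \emph{formal sum} consists of an ordinal-indexed sequence of large terms, a real constant, and an ordinal-indexed sequence of small terms, in this order. A large or small \emph{term} is a pair $rs$, where $r\in\R^{\neq}$ and $s$ is a formal monomial of that size. A non-zero constant also counts as a term. A \emph{formal monomial} is a symbol \eqref{eq-exp} in which $\psi$ and $u$ are formal sums. It is large if the first coefficient of $\psi$ is positive, or if $\psi=0$ and $\iota=1$. Otherwise it is small.

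The nesting may be infinite, so these objects are set-sized labeled trees of height at most $\omega$. A formal monomial is an \emph{atom} if $\alpha>1$, $\psi=0$ and $\iota=1$. Strengths, leaders, spines, codes and twins are defined as in Section~\ref{sec-exp}. Each spinal node carries a sign sequence, its \emph{rank}, and equality means equality of trees with all labels and ranks.

\begin{definition}
A formal sum or monomial is an \emph{expression} if the following hold.
\begin{description}
\item[S1] At each node, $\psi$ has only large terms, and each strength $\alpha'$ in $\beta$ satisfies $\alpha'\omega<\alpha$. If $\alpha<\infty$, then $u$ starts with a large term with positive coefficient.
\item[S2] If $\alpha=1$, then $\psi=0$, and $u$ has only large terms and does not end in $\pm b$ for an atom $b$. If $1<\alpha<\infty$, then $u$ is not \emph{$\alpha$-degenerate}. This means that $u$ is not of the form $b+n$, where $n\in Z_\alpha$ and $b=L_{\beta'}g'$ is an atom of strength $>\alpha$ with $\beta'=\beta'_{\geq\alpha}$.
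\item[S3] Every infinite path is eventually a spine, and there is no infinite path of successive leaders.
\item[S4] The ranks satisfy \textbf{R1}.
\end{description}
\end{definition}

Whenever we form a new spinal monomial from given children, it receives the rank dictated by \textbf{R1}. With this convention, \eqref{eq-carry} defines formal shifts, and \eqref{eq-Lambda} defines $\Lambda_\alpha s$ for atoms $s$ and ordinals $\alpha\leq\kappa(s)$. For a non-atom, $\Lambda_1s$ is $\iota u$ if $\alpha=1$, and $\psi+\iota L_{\beta+1}g$ otherwise. For $\gamma<\alpha$ and an $\alpha$-degenerate sum $\varphi=L_{\beta'}g'+n$, we let $L_\gamma E_\alpha\varphi$ denote the shift $L_{\beta'-\alpha-n\alpha^-+\gamma}\,g'$.

Let $\T$ be well-nested, with a ranking. The \emph{description} $\des a$ of $a\in\T$ is its tree of reduced expansions, with the ranks attached.

\begin{lemma}\label{lem-des}
The map $a\mapsto\des a$ is injective. Its values are expressions, and it commutes with the formal operations above.
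\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-ind} to the property that no other monomial has the same description. Condition~(a) is clear. If the sides of a spinal $\fm$ have the property and $\des\fn=\des\fm$, then $\fn$ and $\fm$ are twins with the same rank. So they are equal by \textbf{R2}. The other assertions follow from Lemmas~\ref{lem-atoms} and~\ref{lem-leader}, and from \textbf{R1}.
\end{proof}

\subsection{Comparison}

For expressions $t,s$ that are monomials of the same size, we define $[t,s]\in\{-1,0,1\}$. It is intended to be the sign of $t-s$. We put $[t,t]=0$. For $t\neq s$, we apply the following rules.

\begin{description}
\item[Monomials.] If $t=L_\beta g$ and $s=L_{\beta'}g$ are atoms with the same root, then $[t,s]=\sign(\beta'-\beta)$. Otherwise, $[t,s]=[\Lambda_\alpha t,\Lambda_\alpha s]$, where $\alpha=\min(\kappa(t),\kappa(s))$.
\item[Sums.] To compare formal sums $v\neq w$, find the first place where they differ, looking at the large terms, then the constants, then the small terms. Let $r,r'$ be their coefficients there, a missing term having coefficient $0$. If the entries are terms $rt'$ and $r's'$ with $rr'>0$ and $t'\neq s'$, then $[v,w]=\sign(r)\,[t',s']$. Otherwise, $[v,w]=\sign(r-r')$.
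\end{description}

In the first rule, $\Lambda_\alpha t\neq\Lambda_\alpha s$ by \textbf{S2}. So the rules either give an answer or lead to a new pair $(t',s')$. The resulting sequence of pairs $(t_n,s_n)$ is the \emph{run} of $(t,s)$.

A monomial is \emph{attached} to a node if it is this node or, when the node has $\alpha>1$, a shift of its root. Each $t_n$ is attached to a node of $t$, and each $s_n$ to a node of $s$.

\begin{lemma}\label{lem-run}
An infinite run follows an infinite path in $t$ and one in $s$. For infinitely many $n$, the monomials $t_n$ and $s_n$ are nodes on these paths and are twins.
\end{lemma}

\begin{proof}
Say that $t_n$ is \emph{opened} if $\kappa(t_n)\leq\kappa(s_n)$, and symmetrically. Let $t_n$ be attached to the node $p$. If $t_n$ is opened, then $t_{n+1}$ is a child of $p$, or else $t_n=p$ is a non-atom and $t_{n+1}$ is the atom $L_{\beta+1}g$ attached to $p$. If $t_n$ is not opened, then $t_{n+1}$ is an atom of the same strength attached to $p$, and $s_{n+1}$ is the leader of $s_n$. By \textbf{S3}, both members are therefore opened infinitely often. So they follow infinite paths, and we may assume that these are spines.

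Suppose that $\kappa(s_n)<\kappa(t_n)$. Then $s_{n+1}$ is both the leader of $s_n$ and the next node of the spine. As in Lemma~\ref{lem-leader}, condition \textbf{S2} gives $\kappa(s_{n+1})\leq\kappa(s_n)<\kappa(t_{n+1})$. By induction, the first member is never opened again, which is impossible. So $\kappa(t_n)=\kappa(s_n)$ for all $n$.

In particular, $t_n$ and $s_n$ are both nodes for some $n$. If they are atoms, then they have the same $\alpha$, and their arguments $u$ first differ in their last monomials. If not, then $\Lambda_1t_n$ and $\Lambda_1s_n$ first differ in their last monomials $t_{n+1}$ and $s_{n+1}$. The common strength of these is the label $\alpha$ of both nodes. If $\alpha>1$, then the next step compares the arguments $u$, both lowered by $1$ if $\alpha=\omega$, and these again first differ in their last monomials. In all cases, the two nodes have the same $(\psi,\iota,\alpha,\varphi,\eps)$, and the run proceeds to the pair of their successors. So they are twins.
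\end{proof}

Distinct twins have distinct ranks. For an infinite run, we complete the definition by putting $[t_n,s_n]=\sign(\xi(t_n)-\xi(s_n))$ for a pair of twins in the run. The choice of the pair is irrelevant: on passing to the successors, both the rules and \textbf{R1} produce the factor $\eps\iota$.

\begin{lemma}\label{lem-sound}
In a well-nested closed field with a ranking, $[\des a,\des b]=\sign(a-b)$.
\end{lemma}

\begin{proof}
The rule for sums is correct by Lemma~\ref{lem-des}. The rule for monomials is correct by \eqref{eq-order} and the monotonicity of $\Lambda_\alpha$. The rule for twins is \textbf{R2}.
\end{proof}

\subsection{The class $\HH$}

\begin{definition}
A \emph{formal hyperseries} is an expression that passes the following \emph{tests}.
\begin{description}
\item[T1] If $t$ precedes $s$ in one of its sums and they have the same size, then $[t,s]=1$.
\item[T2] At each node with $\alpha>1$, we have $[t,L_{\beta+1}g]=1$ for all monomials $t$ of $\psi$.
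\item[T3] At each node with $1<\alpha<\infty$, we have $[(L_\gamma E_\alpha\varphi)^{-1},s]=-1$ for all $\gamma<\alpha$ and all small monomials $s$ of $u$. Here $\varphi$ is the part of $u$ that precedes $s$.
\end{description}
We write $\HH$ for the class of formal sums that are formal hyperseries, and we put $v<w$ if $[v,w]=-1$.
\end{definition}

By Lemmas~\ref{lem-trunc} and~\ref{lem-sound}, every description lies in $\HH$.

\begin{example}\label{ex-periodic}
Let $\alpha$ have limit type, and let $s_i=(E_\alpha(x-s_{i+1}))^{-1}$, with rank $i$. This is an expression. The only tests compare $t=(L_{\gamma-\alpha}x)^{-1}$ with $s_i$. Taking logarithms and then applying $\Lambda_\alpha$, we find
\[
[t,s_i]=-[L_{\gamma+1-\alpha}x,\ L_1E_\alpha(x-s_{i+1})]=-[x,\ x-s_{i+1}]=-1.
\]
So $s_0$ is a formal hyperseries.
\end{example}

\section{Realizing formal hyperseries}\label{sec-real}

Throughout this section, $\T$ is a well-nested closed field with a ranking. An expression is \emph{realized} if it is the description of an element of $\T$, with which we then identify it. In view of Lemma~\ref{lem-ind}, we have to treat single nodes and spines. For a spine, we show that the tests define a non-empty cut, and that comparison with an element of this cut leads to a realized twin.

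\begin{lemma}\label{lem-finite}
A sum that passes \textup{\textbf{T1}} and has realized monomials is realized. A monomial that is a formal hyperseries and has realized children is realized.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem-sound}. So in the second, $\psi$ and $u$ are realized. If $\alpha<\infty$, then $u$ is $\alpha$-truncated: this is \textbf{S2} for $\alpha=1$, and it follows from \textbf{T3} and Lemma~\ref{lem-trunc} for $\alpha>1$. If $\alpha>1$, then $g$ is a root by \textbf{S2} and Lemma~\ref{lem-atoms}, and $\supp\psi\succ L_{\beta+1}g$ by \textbf{T2}. So \eqref{eq-exp} is the reduced expansion of a monomial of $\T$. If this monomial is spinal, then it has the right rank by \textbf{R1}.
\end{proof}

\subsection{Clean spines}

Given a spine $(s_i)$ in an expression, a monomial is \emph{free} if none of its nodes is a twin of any $s_j$. This notion does not change if we pass to a tail of the spine. A monomial is free if and only if all its children are. The spine, or its first member, is \emph{clean} if all its sides are free.

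\begin{lemma}\label{lem-clean}
Every spine in an expression has a clean tail.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $i$, a side $t_i$ at level $i$ contains a twin of some $s_j$. Then $t_i$ contains a copy of $t_k$, as a side of this twin, for all large such $k$. By iterating, we obtain a path with infinitely many steps that are not good. This contradicts \textbf{S3}.
\end{proof}

We now fix a clean spine $(s_i)$ with realized sides, such that $s_0$ is a formal hyperseries. The sums $\psi_i$ and $\varphi_i$ are realized, so the functions $F_i$ are defined. A monomial attached to $s_i$ is called \emph{pending of level $i$}. For $s$ pending of level $<j$, let $s[\fn]$ be the result of replacing the node $s_j$ by $\fn$.

A test at a node $s_i$ either involves only realized monomials, or concerns a pair $(t,s)$ with $t$ free and realized and $s$ pending. In the run of such a pair, all first members are free and realized. The second members are pending until the run ends or enters a side.

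\begin{lemma}\label{lem-free}
Let $t$ be free and let $s$ be pending, of the same size. The run of $(t,s)$ has only finitely many pending second members, and $[t,s]$ does not depend on the rank of $s_0$. If $\fn$ is a realized twin of $s_j$, then $s_0[\fn]$ is realized.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem-run}. Whatever the rank of $s_0$, a pending monomial is not equal to a free one and does not share its root. So the run is unaffected by this rank. Thus $s_0$ still passes the tests after any change of rank. This applies to $s_0[\fn]$, which is then realized by $j$ applications of Lemma~\ref{lem-finite}.
\end{proof}

\begin{lemma}\label{lem-consistent}
Let $p,q$ be free and realized, and let $s$ be pending, all of the same size. If $[p,s]=-1$ and $[q,s]=1$, then $p\prec q$.
\end{lemma}

\begin{proof}
Let $h(p,s)$ be the number of pending second members in the run of $(p,s)$. We use induction on $h(p,s)+h(q,s)$. Let $\alpha$ be the least of the three strengths, and put $v=\Lambda_\alpha p$, $w=\Lambda_\alpha s$ and $v'=\Lambda_\alpha q$.

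We claim that $[v,w]=[p,s]$, and that the pair to which the comparison of $v$ and $w$ leads, if any, has $h\leq h(p,s)$. Put $\alpha_1=\min(\kappa(p),\kappa(s))$. If $\alpha_1=\alpha$, then the claim holds by definition, with strict inequality. If $\alpha_1>\alpha$, then $v=p'-n$ and $w=s'-n'$, and the comparison leads to $(p',s')$. By \eqref{eq-Lambda},
\[
\Lambda_{\alpha_1}p'=\Lambda_{\alpha_1}p-c,\qquad\Lambda_{\alpha_1}s'=\Lambda_{\alpha_1}s-c,
\]
where $c=1$ if $\alpha_1=\alpha\omega$ and $c=0$ otherwise. The rule for sums is insensitive to a common constant. So the runs of $(p',s')$ and $(p,s)$ have the same continuation and the same answer, which proves the claim. The same holds for $q$, and at least one of the two inequalities is strict.

It remains to deduce $v<v'$ from $[v,w]=-1$ and $[v',w]=1$. Consider the first places where $w$ differs from $v$ and from $v'$. If these places are distinct, then the entry of $w$ at the earlier one agrees with that of $v$ or of $v'$. So it is realized, and $v<v'$ by Lemma~\ref{lem-sound}. Suppose that the places coincide. If the entry of $w$ is not a pending term, then Lemma~\ref{lem-sound} applies again. Otherwise, the signs of the coefficients of $v,w,v'$ at this place are non-decreasing. If they are not all equal, then $v<v'$. If they are all equal, then the induction hypothesis applies to the three monomials and gives $v<v'$.
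\end{proof}

\subsection{Existence of twins}

\begin{proposition}\label{prop-twins}
Assume that $\T$ is saturated. Let $U<U'$ be sets, possibly empty, of realized twins of $s_0$. Then there is a realized twin of $s_0$ between $U$ and $U'$.
\end{proposition}

\begin{proof}
Consider the pairs $(t,s_j)$ that occur in the runs of the tests at the nodes $s_i$. Let $A_j$ be the set of those $t$ with $[t,s_j]=-1$, and $B_j$ the set of those with $[t,s_j]=1$. Let $U_j$ and $U_j'$ consist of the $j$-th members of the spines of the elements of $U$ and $U'$. By Lemmas~\ref{lem-consistent} and~\ref{lem-free}, we have $A_j\prec B_j$ and $A_j\prec U_j\cup U_j'\prec B_j$. Let $D_j$ be the class of $y>0$ such that $\fd_y$ has the size of $s_j$ and
\[
A_j\prec y\prec B_j,\qquad \sigma_jU_j<\sigma_j\fd_y<\sigma_jU_j'.
\]
By saturation, this is a non-empty thick cut.

\emph{Substitution.} Let $t$ be realized, with no $s_i$ among its nodes. Let $s$ be pending of level $<j$, and let $\fn\in D_j$ be a monomial that is neither an atom nor a node of $t$. Then $s[\fn]$ is an expression. We claim that the run of $(t,s[\fn])$ is obtained from that of $(t,s)$ by substitution, up to the first pair $(t',s_j)$, if there is one. Indeed, each step depends only on labels and on equalities between monomials or roots. The labels at levels $<j$ are unchanged, apart from ranks. Neither before nor after the substitution can a pending monomial be equal to, or share its root with, a monomial attached to a node of $t$.

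Call a monomial $\fn\in D_j$ \emph{generic} if it is not an atom and is not a node of the first argument of any test at the $s_i$. Generic monomials are cofinal and coinitial in $D_j$, even after removing any set. Indeed, by saturation, there are monomials $\fq\prec\fq'$ in $D_j$ beyond any given element, on either side. Between them lie the non-atoms $\fq\e^{\fb}$, where $\fb$ runs through the proper class of monomials with $1\prec\fb\prec\supp\log\fq\cup\supp\log\fq'$.

\emph{A decreasing sequence of cuts.} Let $\fn\in D_j$ be generic. It compares with $A_j$ and $B_j$ as $s_j$ does. By substitution, each $s_i[\fn]$ with $i<j$ passes the tests, and compares with $A_i$ and $B_i$ as $s_i$ does. By Lemma~\ref{lem-finite}, it is realized, and its value is $F_{i,j}(\fn)$. This monomial lies in $D_i$, the conditions on $U_i$ and $U_i'$ following from the monotonicity of $F_{i,j}$. By convexity, $F_i$ is defined on $D_{i+1}$ and maps it into $D_i$.

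The classes $K_j=F_{0,j}(D_j)$ thus form a decreasing sequence of non-empty cuts. Let $y$ lie in their intersection. Monomials are cofinal and coinitial in each $K_j$, so $\fp=\fd_y$ lies in the intersection too.

\emph{Comparison with $\fp$.} By Lemma~\ref{lem-free}, we may change the rank of $s_0$ without changing the $D_j$. So assume that no $s_i$ is a node of $\fp$. Fix $j>0$, and let $\fn$ range over the generic monomials in $D_j$ that are not nodes of $\fp$. Since $\fp\in K_j$, the comparison $[\fp,s_0[\fn]]$ takes both values $\pm1$. By substitution, the run of $(\fp,s_0)$ must contain a pair $(\fp_j,s_j)$, and $[\fp_j,\fn]$ takes both values as well. Hence $\fp_j\in D_j$.

The run therefore follows the whole spine. By Lemma~\ref{lem-run}, some $\fp_j$ is a twin of $s_j$. By Lemma~\ref{lem-free}, the twin $s_0[\fp_j]$ of $s_0$ is realized. It lies between $U$ and $U'$, because $\fp_j\in D_j$.
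\end{proof}

\begin{definition}\label{def-full}
A ranking is \emph{full} if, for every clean spinal monomial, each sign sequence is the rank of one of its twins.
\end{definition}

\begin{theorem}\label{th-real}
Every saturated well-nested closed field $\T$ has a full ranking. For any full ranking, $a\mapsto\des a$ is an order isomorphism from $\T$ onto $\HH$.
\end{theorem}

\begin{proof}
Start with any ranking. By Lemmas~\ref{lem-clean} and~\ref{lem-free}, each order of germs is isomorphic or anti-isomorphic to the class of twins of a clean monomial. So it is saturated, by Proposition~\ref{prop-twins}. We may therefore take all the maps $f$ in Lemma~\ref{lem-rankings} to be bijective. The resulting ranking is full, by Lemma~\ref{lem-free}.

Now fix a full ranking. In view of Lemmas~\ref{lem-des} and~\ref{lem-sound}, it remains to realize every formal hyperseries. We apply Lemma~\ref{lem-ind} to its nodes. Condition~(a) is Lemma~\ref{lem-finite}. For~(b), consider a spine with realized sides and pass to a clean tail $(s_i)$. By Proposition~\ref{prop-twins}, some twin of $s_0$ is realized. By fullness, so is the twin with the same rank as $s_0$, and this is $s_0$ itself.
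\end{proof}

\section{Nested ranks of surreal numbers}\label{sec-ranks}

On $\No$, the simplicity relation singles out one full ranking. To see this, we apply Section~\ref{sec-wn} to the hereditary class of free monomials.

\begin{proof}[Proof of Theorem~\ref{th-ranks}]
The first assertion is Proposition~\ref{prop-wn}. By Lemma~\ref{lem-rankings}, the results of Section~\ref{sec-real} thus apply to $\No$. By Lemmas~\ref{lem-clean} and~\ref{lem-periodic}, we may assume that the spine is clean, and that its code is constant or not eventually periodic. Let $N_i$ be the class of twins of $\fm_i$. It is saturated by Proposition~\ref{prop-twins}, and $F_i(N_{i+1})=N_i$ by Lemma~\ref{lem-free}.

Let $\mathfrak V$ be the class of free monomials, including $1$. By Lemma~\ref{lem-free}, each $N_i$ lies in a single gap $C_i$ of $\V$. By Lemma~\ref{lem-step}(d), the gap $C_0$ has the same code as $\fm_0$.

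Let $J\subseteq N_0$ be non-empty and convex in $N_0$. Put $J_j=F_{0,j}^{-1}(J)$, and let $J_j^*$ be the smallest thick class that contains $J_j$. By Lemma~\ref{lem-step}(a), the classes
\[
B_i=\bigcup_{j\geq i}F_{i,j}(J_j^*)\subseteq C_i
\]
are increasing unions of thick classes. Moreover, $F_i(B_{i+1})=B_i$ and $B_i\cap N_i=J_i$.

Assume first that the code is not eventually periodic. Then no step is critical. By Lemma~\ref{lem-transfer}, the simplest elements of the $B_i$ form a spine with this code, so they lie in the $J_i$. Thus $J$ has a simplest element, and it is the image under $F_0$ of the simplest element of $J_1$. Hence $N_0$ and $N_1$ are surreal substructures, and $F_0(\Xi_{N_1}z)=\Xi_{N_0}(\eps_0\iota_0z)$ by induction on $z$. The same holds at all levels.

Assume next that the code is constant, and write $N=N_0$ and $F(y)=1/E_\alpha(\varphi-y)$. Then $C_1=C_0$ and the step is critical. By Lemma~\ref{lem-critical}, the simplest element of $B_0$ lies in $J$. So $N$ is a surreal substructure. Taking $J=\{F(\fn)\}$, we also see that for each $\fn\in N$, the monomial $1/F(\fn)$ is the simplest element of
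\[
Y_\fn=\{E_\alpha(\varphi-y):y>0,\ y\asymp\fn\}.
\]

Let $S$ be the inverse of $F$ on $N$. Fix $\fm\in N$, and let $\fm_L$ and $\fm_R$ be the sets of simpler elements of $N$ below and above $\fm$. Put
\[
\fn=\{S\fm_L,\ \fm\mid S\fm_R\}_N,\qquad\fa=1/\fm,\qquad v=\varphi-\fn .
\]
By Lemma~\ref{lem-periodic}, $S\fm$ lies in the cut that defines $\fn$. So $v\sqsubseteq\varphi-S\fm=L_\alpha\fa$. Since $\fm_L<F(\fn)<\fm_R$, we have $\fa\sqsubseteq1/F(\fn)$, whence $\fa'<Y_\fn<\fa''$. Since $1/\fn<\fa$ and both lie in $\Mo_\alpha$, we have $1/L_\gamma\fa\prec\fn$ for all $\gamma<\alpha$, by \eqref{eq-limit}. So $v$ and $v+1/L_\gamma\fa$ lie in $L_\alpha Y_\fn$. Finally, $v<L_\gamma\fa$ by Lemma~\ref{lem-step}(b). Lemma~\ref{lem-crit} gives $S\fm=\fn$. As $z+1=\{z_L+1,z\mid z_R+1\}$, it follows by induction that $S\,\Xi_Nz=\Xi_N(z+1)$.
\end{proof}

For a spine in $\No$, we put $\xi(\fm_i)=z_i$ for large $i$, and extend backwards by \textbf{R1}. By Theorem~\ref{th-ranks} and Lemma~\ref{lem-free}, this is a full ranking. We call it the \emph{canonical ranking}; its definition involves no choices. Far along a spine whose code is not eventually periodic, it agrees up to sign with the nested rank of~\cite{BH}, by \textbf{P1}.

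\begin{example}
By Example~\ref{ex-periodic} and Theorem~\ref{th-real}, the code \eqref{eq-periodic} occurs in $\No$. Let $N$, $F$ and $S$ be as above. According to \cite[Corollaries~6.22 and~6.23]{BH}, the map $F$ would be the identity on $N$. This would give $\omega-\fm=L_\alpha(1/\fm)$, which contradicts \textbf{H3}. Moreover, for $\fm=\Xi_N0$, we have
\[
\omega-\fm\sqsubset\omega-S\fm,\qquad E_\alpha(\omega-S\fm)=\frac1\fm\sqsubset\frac1{F(\fm)}=E_\alpha(\omega-\fm).
\]
So \cite[Lemma~5.25]{BH} fails for $\alpha$ of limit type, as does the cut equation for $E_\alpha$ from which it is derived.
\end{example}

\begin{remark}
We have used that $L_\alpha$ is surjective on $\No^{>,\succ}$. Let us check that this does not depend on the faulty equation. Let $\alpha$ have limit type, and assume surjectivity below $\alpha$. Suppose that $v>\R$ has minimal length outside all the classes $I(\fa)$ of \textbf{H3}. Each infinite $w\sqsubset v$ lies in some $I(\fa_w)$. Let $X$ consist of $\fd_\alpha v$, of the $\fa_w$ with $w<v$, and of the $\fd_\alpha(1/\delta_w)$ for those $w>v$ for which $\delta_w=L_\alpha\fa_w-v$ is infinitesimal. Then $L_\alpha X<v$. Indeed, for $\fb=\fd_\alpha(1/\delta_w)$, \eqref{eq-limit} gives $\fb<\fa_w$ and $L_\alpha\fb+\delta_w\in I(\fb)<L_\alpha\fa_w$. Let $\fa$ be the simplest element of $\Mo_\alpha$ above $X$ and below the $\fa_w$ with $w>v$. By \eqref{eq-limit}, the number $v$ lies in the cut \eqref{eq-def}. So $L_\alpha\fa$ is one of the $w$, and $\fa=\fa_w$, a contradiction.
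\end{remark}

\section{Formal hyperseries as numbers}\label{sec-final}

We can now prove the main results. Descriptions of numbers refer to the canonical ranking.

\begin{proof}[Proof of Theorem~\ref{th-main}]
The field $\No$ is closed, saturated and well-nested, and its canonical ranking is full. So Theorem~\ref{th-real} applies.
\end{proof}

By Remark~\ref{rem-BH}, the trees of~\cite{BH} with corrected ranks that describe numbers are exactly the rewritings of the elements of $\HH$.

\begin{proof}[Proof of Theorem~\ref{th-univ}]
An embedding $\Phi:\T\to\No$ preserves and reflects membership in each $\M_\alpha$. So it sends $x$ to $\omega$ and preserves reduced expansions. Hence $\T$ is well-nested, and the canonical ranking pulls back to a ranking of $\T$. For this ranking, $\des{\Phi(a)}=\des a$, so the ranking determines $\Phi$.

Conversely, let $\T$ be well-nested. It has a ranking by Lemma~\ref{lem-rankings}. Given any ranking, Theorem~\ref{th-main} yields a unique map $\Phi:\T\to\No$ with $\des{\Phi(a)}=\des a$. It is strictly increasing, preserves monomials and acts termwise, so it is strongly linear. By Lemma~\ref{lem-des}, it commutes with $\log$ on $\M$. So it is multiplicative and commutes with $\log$ everywhere. By Lemmas~\ref{lem-atoms} and~\ref{lem-des}, it maps $\M_\alpha$ into $\Mo_\alpha$ and commutes with $L_\alpha$ there. By \textbf{H4} and induction on $\alpha$, it commutes with all $L_\alpha$ and with the composition law. So $\Phi$ is an embedding that induces the given ranking. This proves~(a).

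A field isomorphic to $\No$ is saturated, and an isomorphism induces a full ranking. Conversely, let $\T$ be well-nested and saturated. By Theorem~\ref{th-real}, it has a full ranking, and the embedding attached to any full ranking is surjective.
\end{proof}

Every confluent hyperserial field has a hyperexponential closure, to which its embeddings into $\No$ extend~\cite{BHK}. So it embeds into $\No$ if and only if this closure is closed in our sense and well-nested.

\begin{corollary}
A number without infinite paths is fixed by every automorphism of the hyperserial field $\No$. Every other number has a proper class of conjugates.
\end{corollary}

\begin{proof}
In the first case, the description involves no ranks. In the second case, pick a spine in the number. On the corresponding order of germs, the canonical ranking is given by a bijection $f$ as in Lemma~\ref{lem-rankings}. Replacing $f$ by $f+z$, for $z\in\No$, gives full rankings for which the number has pairwise distinct descriptions. Now apply Theorem~\ref{th-univ}(b).
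\end{proof}

In particular, nested ranks cannot be recovered from the hyperserial field structure. We finish by showing that the two conditions in Theorem~\ref{th-univ}(b) are independent.

\begin{example}
The monomials without infinite paths form a hereditary class. By Lemma~\ref{lem-her}, they span a well-nested closed field. It has no spines, so it is not isomorphic to $\No$.
\end{example}

\begin{example}
By~\cite{BHK}, a confluent hyperserial field can be built from its skeleton, which consists of the restrictions of the $L_\alpha$ to the $\M_\alpha$. The axioms on the logarithm ask that it induce an increasing $\R$-linear map $\M\to\T_\succ$, with $\log\fm\prec\fm$ for $\fm\succ1$, whose range contains certain sums of atoms. The axioms on the other $L_\alpha$ concern atoms only, and confluence involves the logarithm only through dominant monomials.

Let $\theta$ be the strongly linear bijection of $\No_\succ$ that fixes atoms and doubles all other monomials. Replace $\log$ on $\Mo$ by $\theta\circ\log$, and keep the rest of the skeleton. Dominant monomials of logarithms are unchanged. So are the atoms: if all new iterated logarithms of $\fm$ are monomials, then one of them is an old atom by confluence, and hence so are all the preceding ones. We thus obtain a confluent hyperserial field with the same maps $\fd_\alpha$. The classes $I(\fa)$ are unchanged, so this field is closed, by \textbf{H3} and induction. It is saturated, as its order is that of $\No$.

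Now take a spine $\fm_i=\exp(\varphi_i+\fm_{i+1})$ of $\No$, coming from \eqref{eq-classical}. In the new field, $\fm_{i+1}$ has coefficient $2$ in the expansion of $\fm_i$. No step of this path is good, so the new field is not well-nested and does not embed into $\No$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bag} V.~Bagayoko. Hyperseries subfields of surreal numbers. arXiv:2409.16251, 2024.
\bibitem{BHsub} V.~Bagayoko and J.~van der Hoeven. Surreal substructures. arXiv:2305.02001, 2023.
\bibitem{BHno} V.~Bagayoko and J.~van der Hoeven. The hyperserial field of surreal numbers. arXiv:2310.14873, 2023.
\bibitem{BH} V.~Bagayoko and J.~van der Hoeven. Surreal numbers as hyperseries. arXiv:2310.14879, version of October 2023.
\bibitem{BHK} V.~Bagayoko, J.~van der Hoeven, and E.~Kaplan. Hyperserial fields. HAL preprint hal-03196388, 2021.
\bibitem{BM} A.~Berarducci and V.~Mantova. Surreal numbers, derivations and transseries. \emph{J. Eur. Math. Soc.}, 20:339--390, 2018.
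\bibitem{Con} J.~H.~Conway. \emph{On Numbers and Games}. Academic Press, 1976.
\bibitem{DG} B.~Dahn and P.~G\"oring. Notes on exponential-logarithmic terms. \emph{Fund. Math.}, 127:45--50, 1987.
\bibitem{DHK} L.~van den Dries, J.~van der Hoeven, and E.~Kaplan. Logarithmic hyperseries. \emph{Trans. Amer. Math. Soc.}, 372:5199--5241, 2019.
\bibitem{Ec} J.~\'Ecalle. \emph{Introduction aux fonctions analysables et preuve constructive de la conjecture de Dulac}. Hermann, 1992.
\bibitem{EK} P.~Ehrlich and E.~Kaplan. Surreal ordered exponential fields. \emph{J. Symb. Log.}, 86, 2021. arXiv:2002.07739.
\bibitem{Gon} H.~Gonshor. \emph{An Introduction to the Theory of Surreal Numbers}. Cambridge University Press, 1986.
\bibitem{vdH} J.~van der Hoeven. \emph{Transseries and Real Differential Algebra}. Lecture Notes in Mathematics 1888, Springer, 2006.
\bibitem{Sch} M.~C.~Schmeling. \emph{Corps de transs\'eries}. PhD thesis, Universit\'e Paris-VII, 2001.
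\end{thebibliography}

\end{document}
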